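# A short proof that finite simple groups have bounded presentations of logarithmic length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Kantor, Kassabov and Lubotzky proved that every nonabelian finite simple group of rank $n$ over $\mathbb F_q$, other than ${}^2G_2(q)$, has a presentation with boundedly many generators and relations and total word length $O(\log n+\log q)$. We give a much shorter proof from the standard theory of groups of Lie type. All classical groups of large rank are treated by one construction, and their centres are removed by adjoining involutions.

## 1. Introduction

The *length* of a presentation is the number of generators plus the sum of the word lengths of the relators. In particular, $x^k$ has length $k$. The group $\mathrm{Alt}(n+1)$ is regarded as having rank $n$, with $q=1$.

**Theorem** ([GKKL1, Theorem A]). *There is a constant $C_0$ such that every nonabelian finite simple group of rank $n$ over $\mathbb F_q$, other than the Ree groups ${}^2G_2(q)$, has a presentation with at most $C_0$ generators and relations and length at most $C_0(\log n+\log q)$.*

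**Previous work.** Presentations of length $O(\log^2|G|)$ for these groups come from [BGKLP], [Suz] and [HS]. The only proof of the Theorem that I know of is the one in [GKKL1]. The sequel [GKKL2] streamlines parts of it and uses fewer relations. In unbounded rank, however, it controls only *bit-length*, in which $x^k$ costs $\log k$. See also [Hux], [BCLO] for symmetric groups, and [LO] for explicit presentations of classical groups. Presentations of polylogarithmic length for the Ree groups have been announced by Hulpke, Kassabov, Seress and Wilson (see [GKL]). We claim nothing about those groups, and we do not estimate $C_0$.

**What is new.** There are four main simplifications.

1. One commutation rule, (2) below, handles both the unitary and the Suzuki root groups. It replaces the simultaneous field equations of [GKKL1, Appendix A] and the four-dimensional case analysis of its Appendix B.
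2. Two Bruhat relations suffice for $\mathrm{PGU}_3(q)$, by a short calculation in a cyclic group (Lemma 4). This removes the dependence on the Hulpke–Seress theorem [HS].
3. One construction presents all universal classical groups of large rank (Proposition 8).
4. A central element is killed by adjoining one involution, without finding a short word for that element (Proposition 9). Items 3 and 4 replace the separate linear, symplectic, orthogonal and unitary arguments of [GKKL1, §6].

**What is borrowed.** The overall plan is that of [GKKL1], and §4 streamlines its treatment of symmetric groups. Lemma 2 combines Horner's rule [BKL] with a trick from [Bau] and [CRW], as in [GKKL1]. The convexity argument in Lemma 3 follows the method of Bieri and Strebel [BS]. Deducing Bruhat relations from one another goes back to [Suz] and [HS]. Torus orbits are used as in [BGKLP] and [KL]. Everything we need from these papers, beyond the standard structure of the groups, is proved below.

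## 2. Preliminaries

We write $x^y=y^{-1}xy$. The word *bounded* and the notation $O(\cdot)$ refer to absolute constants. Finitely many groups may be discarded at any stage.

### Standard facts

We use Bertrand's postulate, two classical presentations of the symmetric group (recalled in §4), and the following facts. See [Car], [St1] and [GLS, Chapters 2 and 6].

Let $G$ be a universal (simply connected) finite group of Lie type. Let $\Phi$ be its possibly twisted root system, with positively proportional roots identified. Write $U_\alpha$ for the root subgroups, $H$ for the diagonal subgroup, and $L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$.

**(F1) Structure.** In rank at least 2, each $L_\alpha$ is $\mathrm{SL}_2(q^i)$ with $i\le3$, $\mathrm{SU}_3(q)$ or $\mathrm{Sz}(q)$. The group $H$ normalizes each $U_\alpha$ and is the product of the groups $H\cap L_\alpha$ over the simple roots. It contains $Z(G)$, which is generated by two elements. For $\beta\ne\pm\alpha$ we have $[U_\alpha,U_\beta]\subseteq\prod_\gamma U_\gamma$, with unique factorization. Here $\gamma$ runs, in angular order, over the roots in the open cone spanned by $\alpha$ and $\beta$. The resulting equations $[x,y]=\prod x_\gamma$ are the *commutator relations*.

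**(F2) Steinberg's presentation** ([St1], [St2], [Cur], [GLS, §2.9]). In rank at least 2, with at most finitely many exceptions, $G$ is the free product of the groups $L_\alpha$, one for each pair $\pm\alpha$, modulo all the commutator relations.

**(F3) Multipliers** ([GLS, §6.1]). The Schur multipliers of the simple groups $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$ and $\mathrm{Sz}(q)$ have bounded order.

### Short presentations

Each section has a parameter $\ell$. A word is *short* if its length is $O(\ell)$, and an element is short if a short word represents it. A presentation is *short* if it has boundedly many generators and relators, and all the relators are short. A group is *good* if it has a short presentation in which every element is short. Groups of bounded order are good.

The relations we impose always hold in the target group. Thus the presented group maps to the target, and any constituent that embeds in the target embeds in the presented group. To identify two subgroups, or to make them commute, we impose relations on boundedly many short generators.

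**Lemma 1.**

(a) *If $\Gamma$ has a short presentation, so does any subgroup of bounded index. Elements of the subgroup that were short remain short.*

(b) *Suppose $\Gamma$ has a short presentation, $Z\trianglelefteq\Gamma$ has bounded order, and every coset of $Z$ contains a short element. Then $\Gamma/Z$ is good.*

(c) *If $N$ and $\Gamma/N$ are good, so is $\Gamma$.*

*Proof.* (a) Reidemeister–Schreier rewriting multiplies the numbers of generators and relators by at most the index, and does not lengthen words.

(b) The Schreier generators of $Z$ for a short transversal are short. Every element of $Z$ is a product of at most $|Z|$ of them. Add all elements of $Z$ as relators.

(c) Use the usual presentation of an extension. The conjugates of the generators of $N$, and the lifted relators of $\Gamma/N$, are equated with short words in $N$. ∎

## 3. Rank one

In this section $\ell=\log q$, and $q$ is large.

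### The additive group of a field

**Lemma 2.** *Let $K$ be $\mathbb F_q$ or $\mathbb F_{q^2}$, of characteristic $p$, with primitive element $\xi$. Let $A$ be free abelian on a bounded set $Y$, acting on $(K,+)$ through a homomorphism $\chi:A\to K^*$. Suppose that $\chi$ takes the values $\xi,\,1+\xi,\,2$ at elements $a,b,c\in Y$ (omit $c$ if $p=2$). Then $K\rtimes A$ has a short presentation on $Y$ and one element $u\in K$, in which all elements of $K$ are short.*

*Proof.* Let $u$ correspond to $1\in K$. Define words by Horner's rule. Let $u[0]$ be empty, and put $u[2j+i]=u[j]^c\,u^i$ for $i\in\{0,1\}$ and $2j+i>0$. If $p=2$, put $u[j]=u^j$ instead. For a nonconstant polynomial $f=f_0+Xg$ with coefficients in $\{0,\dots,p-1\}$, put $u[f]=u[f_0]\,u[g]^a$.

The word $u[p]$ is short. The word $u[f]$ represents $f(\xi)$, and it is short if $\deg f\le[K:\mathbb F_p]$.

Let $m$ be the minimal polynomial of $\xi$, and write $\chi(y)=f_y(\xi)$ with $\deg f_y<\deg m$. Make the elements of $Y$ commute, and impose
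$$u^c=u^2,\quad u[p]=1,\quad u^b=uu^a=u^au,\quad u[m]=1,\quad u^y=u[f_y]\ \ (y\in Y).$$
Then $u[j]=u^j$ for every $j$, so $u^p=1$.

Let $\Sigma$ be the set of $(i,j)\in\mathbb Z^2$ for which $u$ commutes with $u^{a^ib^j}$. Then $\Sigma=-\Sigma$. Put $\Delta=\{(0,0),(1,0),(0,1)\}$. The conjugates of $u^b=uu^a$ show that if $\Sigma$ contains two vertices of a translate of $\Delta$, it contains the third. By symmetry the same holds for $-\Delta$. These triangles tile the plane, and $\Sigma$ contains the edge $\{(0,0),(1,0)\}$. Hence $\Sigma=\mathbb Z^2$.

So the elements $u^{a^i}$ generate a cyclic module over $\mathbb F_p[X]/(m)$. This subgroup has order at most $|K|$, and the last relations make it normal. The natural map onto $K\rtimes A$ is therefore an isomorphism. ∎

### The three families

Let $G$ be $\mathrm{PGL}_2(q)$, $\mathrm{PGU}_3(q)$ or $\mathrm{Sz}(q)$, and let $G_0$ be its simple normal subgroup, of index at most 3. We recall their standard description.

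There is a Borel subgroup $B=U\rtimes H$ and an involution $t\in G_0$ normalizing $H$. We have $G=B\sqcup BtU$, with unique expressions, and $G_0=UU^tUU^tU$. Each $x\in U\setminus\{1\}$ satisfies a unique *Bruhat relation*
$$txt=f(x)\,h(x)\,t\,g(x),\qquad f(x),g(x)\in U,\quad h(x)\in H.\tag{1}$$

Put $K=\mathbb F_{q^2}$ in the unitary case and $K=\mathbb F_q$ otherwise. Then $H=\{h_\lambda:\lambda\in K^*\}\cong K^*$. For $\mathrm{PGL}_2(q)$ we have $U=K$, and $h_\lambda$ acts as multiplication by $\lambda$. In the other two cases $U$ consists of pairs from $K$.

* **Unitary case.** Write $\bar\lambda=\lambda^q$ and $\nu(\lambda)=\lambda\bar\lambda$. The pairs $(\alpha,\beta)$ satisfy $\beta+\bar\beta+\alpha\bar\alpha=0$, and $(\alpha,\beta)(\gamma,\delta)=(\alpha+\gamma,\ \beta+\delta-\alpha\bar\gamma)$.
* **Suzuki case.** Let $\theta$ be the field automorphism whose square is $\lambda\mapsto\lambda^2$, and write $\nu(\lambda)=\lambda\lambda^\theta$. All pairs occur, and $(\alpha,\beta)(\gamma,\delta)=(\alpha+\gamma,\ \beta+\delta+\alpha\gamma^\theta)$.

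In both cases $\nu:K^*\to\mathbb F_q^*$ is onto and $(\alpha,\beta)^{h_\lambda}=(\lambda\alpha,\nu(\lambda)\beta)$. The pairs $(0,\beta)$ form a central subgroup $W$ of $U$, with $U/W\cong K$. The group $W$ is a one-dimensional $\mathbb F_q$-space.

**Lemma 3.** *There is a bounded set $Y_0\subseteq H$, containing a generator of $H$, with the following property. If $Y_0\subseteq Y\subseteq H$, the set $Y$ is bounded, and $A$ is free abelian on $Y$, then $U\rtimes A$ has a short presentation in which all elements of $U\cup Y$ are short.*

*Proof.* For $\mathrm{PGL}_2(q)$ this is Lemma 2. In the other cases, identify $W$ with $\mathbb F_q$, and put into $Y_0$ the elements needed to apply Lemma 2 to both $W$ and $U/W$.

Start with the resulting presentation of $W\rtimes A$. Adjoin a generator $u$, representing a lift to $U$ of the generator used for $U/W$. Equate each relator of $(U/W)\rtimes A$ with a short word for its value in $W$.

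We shall add boundedly many short relations forcing $u$ to centralize $W$. This suffices. Indeed, $W$ is then normal with quotient $(U/W)\rtimes A$, so the presented group is $U\rtimes A$. Each element of $U$ is a Horner word in $u$ times an element of $W$, so it is short.

Let $D\le W=\mathbb F_q$ be the additive group of elements that commute with $u$ in the presented group. For one or two values $\lambda\ne0,-1$, chosen below, put $h_\lambda$ and $h_{1+\lambda}$ into $Y_0$ and impose
$$u^{h_{1+\lambda}}=u\,u^{h_\lambda}w_\lambda$$
with the appropriate $w_\lambda\in W$. If $\mu\in D$, then $\mu\,\nu(1+\lambda)$ commutes with $u^{h_{1+\lambda}}$ and with $w_\lambda$. So it commutes with $u$ exactly when it commutes with $u^{h_\lambda}$. That is,
$$\text{for }\mu\in D:\qquad \mu\,\nu(1+\lambda)\in D\iff\mu\,\nu(1+\lambda^{-1})\in D.\tag{2}$$
Let $\xi$ be a primitive element of $\mathbb F_q$.

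*Unitary case.* Take $\lambda=\xi$, so that $\nu(1+\lambda^{\pm1})=(1+\xi^{\pm1})^2$. By (2) with $\mu=\xi^i$, if $D$ contains $\xi^{i-2},\dots,\xi^{i+1}$, then it contains $\xi^{i+2}$. Four relations placing $1,\xi,\xi^2,\xi^3$ in $D$ therefore give $D=W$.

*Suzuki case.* Identify $i+j\sqrt2\in\mathbb Z[\sqrt2]$ with the point $(i,j)$ of the Euclidean plane. Write $\xi^{i+j\sqrt2}=\xi^i(\xi^\theta)^j$, and let $\Sigma=\{z:\xi^z\in D\}$. Take $\lambda=\xi^k$ for $k=1$ and $k=1+2\sqrt2$. Both values of $k$ divide 7, so $\lambda\ne1$ when $q>8$.

Since $\nu(1+\lambda)=1+\lambda+\lambda^\theta+\lambda\lambda^\theta$, rule (2) concerns the hexagon $P_k$ with vertices
$$\pm k,\qquad \pm k\sqrt2,\qquad \pm k(1+\sqrt2).$$
It shows that *if $\Sigma$ contains the centre and five vertices of a translate of $P_k$, then it contains the sixth vertex.*

The sides of the two hexagons have directions $(1,0),(0,1),(1,1)$ and $(1,2),(4,1),(5,3)$. No two of these are parallel. Hence, for each unit vector $e$, one of the hexagons has a vertex $v$ such that $\langle e,v-v'\rangle\ge\eta>0$ whenever $v'$ is its centre or another of its vertices. By compactness of the circle, $\eta$ can be chosen independently of $e$.

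Given a lattice point $z\ne0$, take $e=z/|z|$ and translate that hexagon so that $v$ moves to $z$. The other six points satisfy
$$|z+v'-v|^2\le|z|^2-2\eta|z|+|v'-v|^2<|z|^2$$
as soon as $|z|$ exceeds an absolute constant $r$. Impose the boundedly many relations saying that $z\in\Sigma$ for $|z|\le r$. By induction on $|z|^2$, every lattice point lies in $\Sigma$. Thus $D=W$. ∎

**Lemma 4.** *There is a set $X\subseteq U\setminus\{1\}$ with $|X|\le3$ such that $G$ is presented by the group $B$, an involution $t$, the action of $t$ on $H$, and the relations (1) for $x\in X$.*

*Proof.* Let $S$ be the set of $x\in U\setminus\{1\}$ with $txt\in BtB$ in the presented group. It is $H$-invariant and contains $X$. It suffices to prove that $S=U\setminus\{1\}$. In that case $B\cup BtB$ is a subgroup, so it is the whole group, and its order is at most $|G|$.

The set $BtB=BtU$ maps injectively to $G$, so (1) holds for every $x\in S$. Expanding $txy^{-1}t=(txt)(tyt)^{-1}$ now gives
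$$\text{for distinct }x,y\in S:\qquad xy^{-1}\in S\iff g(x)g(y)^{-1}\in S.\tag{3}$$

*Linear case.* The group $H$ is transitive on $U\setminus\{1\}$, so one relation suffices.

*Unitary case.* In matrices, $(\alpha,\beta)$ has rows $(1,\alpha,\beta)$, $(0,1,-\bar\alpha)$, $(0,0,1)$, and $t=\operatorname{antidiag}(1,-1,1)$. Comparing last rows in (1) gives $g(\alpha,\beta)=(-\alpha/\beta,\,1/\beta)$.

The $H$-orbit of $(\alpha,\beta)\ne1$ is determined by the class $[\beta]$ in the cyclic group $C=K^*/\mathbb F_q^*$, and every class occurs. So we may regard $S$ as a subset of $C$. Choose $\delta\ne0$ with $\bar\delta=-\delta$. Then choose $x=(\alpha,\beta)$ so that $\rho=[\beta\delta]^{-1}$ generates $C$, and let $X=\{x,(0,\delta)\}$. Since $[\delta]^2=1$, we have $[\beta]\ne[\delta]$.

For $y=(0,s\delta)\in S$, where $s\in\mathbb F_q^*$, the second coordinates of $xy^{-1}$ and $g(x)g(y)^{-1}$ are
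$$\beta-s\delta\qquad\text{and}\qquad-\frac{\beta-s\delta}{s\beta\delta}.$$
As $s$ varies, $\kappa=[\beta-s\delta]$ runs over all classes except $[\beta]$ and $[\delta]$. For each such class, (3) says that $\kappa\in S\iff\kappa\rho\in S$. From any class, repeated multiplication by $\rho$ reaches $[\beta]$ or $[\delta]$, and both lie in $S$. Hence $S=C$.

*Suzuki case* (compare [Suz]). The pairs with entries in $\mathbb F_2$ form a cyclic group $U_0$ of order 4. Together with $t$ it generates $\mathrm{Sz}(2)$, the Frobenius group of order 20. Let $X=U_0\setminus\{1\}$ and $w=(0,1)$. Then $W\setminus\{1\}\subseteq S$.

The group $U_0$ permutes regularly the four involutions of $\mathrm{Sz}(2)$ other than $w$. So $twt=v^{-1}tv$ for some $v\in U_0$. Here $v\ne1$, and $v\ne w$ because there is no element of order 3. Thus $v$ is $(1,0)$ or $(1,1)$.

Since $t$ inverts $H$, we have $g(w^{h^{-1}})=v^h$ for $h\in H$. Applying (3) to two elements of $W$ gives $v(v^{h_\lambda})^{-1}\in S$ for all $\lambda\ne0,1$. According to the value of $v$, this element is
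$$\bigl(1+\lambda,\ \lambda^\theta(1+\lambda)\bigr)\qquad\text{or}\qquad\bigl(1+\lambda,\ 1+\lambda^\theta\bigr).$$
The $H$-orbits on $U\setminus W$ are classified by $\beta/\nu(\alpha)\in\mathbb F_q$. For the displayed elements this invariant is $(\lambda/(1+\lambda))^\theta$ or $1/(1+\lambda)$. In either case it takes every value except 0 and 1. Those two values occur in $X$. ∎

**Proposition 5.** *The groups $\mathrm{PGL}_2(q)$, $\mathrm{PSL}_2(q)$, $\mathrm{SL}_2(q)$, $\mathrm{PGU}_3(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{SU}_3(q)$ and $\mathrm{Sz}(q)$ are good.*

*Proof.* By Lemma 1(a) and (c), it suffices to treat $G$. Choose a bounded $t$-invariant set $Y\subseteq H$ containing $Y_0$ and the elements $h(x)$ for $x\in X$. Form $\Gamma$ from the presentation of $U\rtimes A$ in Lemma 3 by adjoining $t$ and the following short relations:

* $t^2=1$, and $t$ permutes $Y$ as it does in $G$;
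* the relations (1) for $x\in X$;
* for each $y\in Y$, an expression for $y^6\in G_0$ as an element of $UU^tUU^tU$.

Let $Z$ be the image in $\Gamma$ of $\ker(A\to H)$. It centralizes $A$ and $U$ and is normalized by $t$. So it is normal in $\Gamma$ and centralizes the normal subgroup $\Gamma_0=\langle U,U^t\rangle$. By Lemma 4, $\Gamma/Z=G$.

Let $y\in Y$ generate $H$. Since $q$ is large, $y^6\in\Gamma_0$ fixes no nontrivial element of $U$. Thus $x\mapsto[x,y^6]$ is a bijection of $U$, and $\Gamma_0$ is perfect. So $\Gamma_0$ is a perfect central extension of $G_0$, and $Z\cap\Gamma_0$ has bounded order by (F3). Also $\Gamma/\Gamma_0$ is a quotient of $(A/A^6)\rtimes\langle t\rangle$, which has bounded order. Hence $Z$ has bounded order.

Every element of $G$ lies in $UU^tUU^tUy^i$ for some $0\le i\le2$. Now apply Lemma 1(b). ∎

## 4. Symmetric and alternating groups

Here $\ell=\log n$, and permutations act on the right. An *interval cycle* is a cycle $(i,i+1,\dots,j)$.

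We use two classical presentations. The Coxeter presentation has generators $\tau_i=(i,i+1)$ and relators $\tau_i^2$, $(\tau_i\tau_{i+1})^3$, and $(\tau_i\tau_j)^2$ for $j\ge i+2$. The Burnside–Miller presentation [Bur, p. 464], on the generators $z_i=(0,i)$, is
$$\mathrm{Sym}\{0,\dots,m\}=\langle z_1,\dots,z_m\mid z_i^2,\ (z_iz_j)^3,\ (z_iz_jz_iz_k)^2\ \ (i,j,k\text{ distinct})\rangle.\tag{4}$$

**Proposition 6.** *$\mathrm{Sym}(n)$ has a short presentation in which all interval cycles are short.*

*Proof.* First let $n=p+2$ with $p\ge5$ prime. Put $m=p+1$ and use the points $0,\dots,m$. On the projective line, $\mathrm{PGL}_2(p)$ is 3-transitive and contains both a $p$-cycle and a $(p+1)$-cycle. Labelling the line in two ways gives copies $T,T'\le\mathrm{Sym}\{1,\dots,m\}$ with
$$u=(1,\dots,p)\in T,\qquad v=(1,\dots,m)\in T',\qquad v=u\cdot(1,m).$$

Form $J$ from the presentations of $T$ and $T'$ in Proposition 5 and a generator $z$ representing $(0,m)$. Make $z$ commute with the point stabilizers $T_m$ and $T'_m$, each of which has two generators. Then $z_i=z^t$, for any $t\in T$ taking $m$ to $i$, is well defined and short. Impose
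$$z^2=(z_1z_2)^3=(z_1z_2z_1z_3)^2=1,\qquad v=u\,zz_1z.$$

By 3-transitivity and (4), the subgroup $N=\langle z_1,\dots,z_m\rangle$ maps isomorphically onto $\mathrm{Sym}(n)$. By the last relation, $v$ permutes the $z_i$ cyclically. Since $T'=T'_m\langle v\rangle$, the $T'$-conjugates of $z$ are exactly the $z_i$. So $N$ is normal in $J$.

In $J/N$ we have $u=v$ and $u^p=v^{p+1}=1$, so $u=v=1$. The normal closure of the odd permutation $v$ in $T'$ is $T'$, and that of $u$ in $T$ has index 2. Thus $|J:N|\le2$. By Lemma 1(a), $N$ has a short presentation in which the $z_i$ and all powers of $u$ and $v$ are short.

Now $v^{-j}u^j=(m,1,\dots,j)$ for $1\le j\le p$. Conjugating by powers of $v$ gives every interval cycle that avoids 0. Multiplying by one $z_i$ gives the others.

For general large $n$, Bertrand's postulate gives $r=p+2$ with $n/2+1<r\le n$. Put $s=n-r+1$, so that $s<r$. Take the presentations just obtained for $P=\mathrm{Sym}[1,r]$ and $Q=\mathrm{Sym}[s,n]$. Identify their two copies of $\mathrm{Sym}[s,r]$, and make $\mathrm{Sym}[1,s]\le P$ commute with $\mathrm{Sym}[r,n]\le Q$. The presentation is short, since the symmetric group of an interval is generated by two interval cycles.

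Any two adjacent transpositions both lie in $P$, both lie in $Q$, or are disjoint and have been made to commute. So the Coxeter relations hold, and the group is $\mathrm{Sym}(n)$. Every interval cycle is a product of at most two interval cycles from $P$ and $Q$. ∎

By Lemma 1(a), $\mathrm{Alt}(n)$ has a short presentation in which interval cycles of odd length are short. Even permutations of bounded support are also short, because each transposition is a product of an interval cycle and the inverse of one.

Consequently, *the pointwise stabilizer in $\mathrm{Alt}(n)$ of one or two points has two short generators.* Indeed, an even permutation of bounded support conjugates it to the alternating group of an interval, which is generated by two interval cycles of odd length.

## 5. Bounded rank

Here $\ell=\log q$.

**Proposition 7.** *Every universal group $G$ of Lie type of rank between 2 and 8 is good, and so is $G/Z(G)$.*

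*Proof.* Take the presentations of the groups $L_\alpha$ from Proposition 5. By (F1) and the Bruhat decomposition, $G$ is a product of boundedly many of these subgroups. So every element of $G$ is represented by a short word in their generators. We must obtain all the commutator relations from boundedly many short relations.

*Claim. For $\beta\ne\pm\alpha$, there are $h_{\alpha\beta}\in H$ centralizing $U_\beta$ and a bounded set $X_{\alpha\beta}\subseteq U_\alpha$ whose $\langle h_{\alpha\beta}\rangle$-conjugates generate $U_\alpha$.*

Put $R=\mathbb Z$, except that $R=\mathbb Z[\sqrt2]$ for ${}^2F_4(q)$, where exponents are interpreted as in Lemma 3. Let $\xi$ generate $\mathbb F_q^*$. The roots in $\Phi$ are the directions of the projections of the untwisted roots to the space $V$ fixed by the twisting symmetry. Suppose that $\lambda=\sum k_ir_i^\vee\in V$ is an $R$-combination of the untwisted simple coroots. Then $\lambda(\xi)=\prod r_i^\vee(\xi^{k_i})$ lies in $H$, and it scales the parameter of each untwisted root $r$ by $\xi^{\langle r,\lambda\rangle}$.

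The space $V$ and the projected roots are defined over the fraction field of $R$. So we can choose such a $\lambda$, independently of $q$, orthogonal to $\beta$ but not to $\alpha$. Then $h_{\alpha\beta}=\lambda(\xi)$ centralizes $U_\beta$.

The group $U_\alpha$ has an $H$-invariant normal series with at most two factors. Each factor is an $\mathbb F_q$-space of dimension at most 3, on which $h_{\alpha\beta}$ acts as a scalar $\xi^k$, with $0\ne k\in R$ independent of $q$. As $k$ divides a fixed nonzero integer, $\langle\xi^k\rangle$ has bounded index in $\mathbb F_q^*$. Hence each factor is generated by boundedly many orbits, and so is $U_\alpha$. This proves the claim.

Choose a short word for each $h_{\alpha\beta}$. Impose relations saying that it conjugates the generators of every $L_\gamma$ as it does in $G$. Also impose the commutator relations for $x\in X_{\alpha\beta}$ and $y\in X_{\beta\alpha}$. This is a short presentation of a group $J$. Conjugating by powers of $h_{\alpha\beta}$ and $h_{\beta\alpha}$ gives the commutator relations for all $x$ in a generating set of $U_\alpha$ and all $y$ in a generating set of $U_\beta$.

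The remaining relations follow by induction on the angle between $\alpha$ and $\beta$. Let $N=\prod U_\gamma\subseteq J$, taken over the roots strictly between them. By induction, $N$ is a subgroup normalized by $U_\alpha$ and $U_\beta$. By unique factorization, it maps injectively to $G$. Generators of $U_\alpha$ commute with generators of $U_\beta$ modulo $N$, so $[U_\alpha,U_\beta]\le N$. Each commutator therefore has the same value as in $G$.

By (F2), $J=G$. Since $Z(G)$ has bounded order, Lemma 1(b) applies to $G/Z(G)$. ∎

## 6. Large rank

Let $G$ be universal of rank $n>8$, so that $G$ is classical, and put $\ell=\log n+\log q$. In the usual coordinates on $\mathbb R^m$, where $m\in\{n,n+1\}$, each root has one or two nonzero coordinates. Call the set of their indices its *support*. The simple roots are the $e_i-e_{i+1}$ and, except in the linear case, one further root $\alpha_m$ supported in $\{m-1,m\}$.

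The groups $U_{e_i-e_j}$ are the elementary subgroups of $M=\mathrm{SL}_m(K)\le G$. Here $K=\mathbb F_{q^2}$ in the unitary case and $K=\mathbb F_q$ otherwise. The group $A=\mathrm{Alt}(m)$ of even permutation matrices in $M$ permutes the groups $L_\alpha$ by permuting coordinates. For a set $I$ of indices, let $G_I$ be generated by the $L_\alpha$ with support in $I$.

We need one observation:

> (∗) $L_\alpha$ commutes with the copy of $\mathrm{SL}$ in $M$ on the coordinates outside the support of $\alpha$.

Indeed, if $i$ and $j$ lie outside the support, a positive combination of $\pm\alpha$ and $e_i-e_j$ has at least three nonzero coordinates, so it is not a root.

Call a presentation of a central quotient of $G$ *adequate* if it is short and the following elements are short: all elements of all the $L_\alpha$, and all interval cycles of odd length in $A$.

**Proposition 8.** *$G$ has an adequate presentation.*

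*Proof.* Let $I=\{1,2,3,4\}$. The group $G_I$ is universal of rank 3 or 4, so it is good. Form $J$ from the presentations of $G_I$ and $A$ by adding the following relations:

* identify the two copies of $\mathrm{Alt}(I)$;
* for each $\alpha$ supported in $I$, make $L_\alpha$ commute with the pointwise stabilizer in $A$ of the support of $\alpha$.

This presentation is short by §4. By (∗) there is a natural map $\pi:J\to G$. Write $\hat x$ for the copy in $J$ of an element $x$ of $G_I$ or $A$.

Suppose that $x\in L_\alpha$ and $a\in A$, and that both the support of $\alpha$ and its image under $a$ lie in $I$. As $\mathrm{Alt}(I)$ is 2-transitive, we can write $a=a'b$, where $a'$ fixes the support pointwise and $b\in\mathrm{Alt}(I)$. The relations then give
$$\hat x^{\hat a}=\widehat{x^a}.\tag{5}$$

For any root $\alpha$ and any $x\in L_\alpha$, choose $a\in A$ moving the support of $\alpha$ into $I$, and put
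$$\psi(x)=\hat a\,\widehat{x^a}\,\hat a^{-1}.$$
By (5), this does not depend on $a$. The supports of any two roots can be moved into $I$ simultaneously, so $\psi$ respects every commutator relation. By (F2), it extends to a homomorphism $\psi:G\to J$, and $\pi\psi$ is the identity.

The image of $\psi$ contains the copy of $G_I$ and is normalized by the copy of $A$. So it is normal in $J$. The quotient is an image of the simple group $A$ in which $\mathrm{Alt}(I)$ dies, so it is trivial. Hence $J\cong G$.

Each $L_\alpha$ is conjugated into $G_I$ by an even permutation of bounded support, so its elements are short. Interval cycles of odd length are already short in $A$. ∎

**Proposition 9.** *If a central quotient $\bar G$ of $G$ has an adequate presentation and $z\in Z(G)$, then $\bar G/\langle z\rangle$ has an adequate presentation.*

*Proof.* By (F1), $z=dh$ with $d=\operatorname{diag}(d_1,\dots,d_m)\in M$ and $h\in L_{\alpha_m}$. In the linear case take $h=1$. Both $z$ and $h$ centralize $U_{e_i-e_j}$ for $i,j\le m-2$. So $d_1,\dots,d_{m-2}$ have a common value $\varepsilon$.

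Let $k$ be the largest even integer with $2k+1\le m-2$. Call the first $2k+1$ basis vectors $v_{-k},\dots,v_k$. Let $E$ be the set of the remaining indices, so that $2\le|E|\le5$. Define matrices $\sigma$ and $w$, acting on column vectors and fixing the remaining basis vectors, by
$$\sigma v_i=v_{i+1}\ \ (i<k),\qquad \sigma v_k=v_{-k},\qquad wv_i=\varepsilon^iv_{-i}.$$
Then $\sigma\in A$ is short, $w^2=1$, and $\det w=(-1)^k=1$.

Let $P=G_{E\cup\{k+1\}}$, where $k+1$ is the index of $v_0$. This group has boundedly many short generators, and it commutes with $w$ by (∗). Also $G=\langle P,\sigma\rangle$. Indeed, that subgroup contains every $L_{e_i-e_j}$ with $j\in E$, hence all of $M$, and it contains $L_{\alpha_m}$.

Direct calculation gives $(w\sigma)^2v_i=\varepsilon v_i$ for $i<k$, and $(w\sigma)^2v_k=\varepsilon^{-2k}v_k$. So $d^{-1}(w\sigma)^2$ is a diagonal matrix in $M$ with at most six diagonal entries different from 1. Such a matrix is a product of at most five elements of the groups $L_{e_i-e_j}$. Therefore
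$$(w\sigma)^2=zy\qquad\text{with $y$ short}.\tag{6}$$

Form $J$ from $\bar G$ by adjoining a generator $\omega$ and the short relations
$$\omega^2=1,\qquad[\omega,P]=1,\qquad(\omega\sigma)^2=y.$$
Let $N$ be the image of $\bar G$ in $J$. Since $N=\langle P,\sigma\rangle$ and $\sigma^\omega=y\sigma^{-1}$, the element $\omega$ normalizes $N$. Hence $|J:N|\le2$.

By (6), $\sigma^w=z\sigma^\omega$ in $N$, while $w$ and $\omega$ both centralize $P$. So they induce automorphisms of $N$ that agree modulo the central subgroup $\langle z\rangle$. It follows that $x\mapsto x^w(x^\omega)^{-1}$ is a homomorphism $N\to\langle z\rangle$. It is trivial because $N$ is perfect, and it sends $\sigma$ to $z$. Thus $z=1$ in $N$.

Conversely, $\omega\mapsto w$ defines a map $J\to\bar G/\langle z\rangle$ extending the quotient map of $\bar G$. Hence $N\cong\bar G/\langle z\rangle$. Lemma 1(a) now gives an adequate presentation of this group. ∎

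**Proof of the Theorem.** Alternating groups are covered by §4. Groups of rank 1 other than ${}^2G_2(q)$ are covered by Proposition 5, and ranks 2 to 8 by Proposition 7. In larger rank, start with Proposition 8 and apply Proposition 9 to each of two generators of $Z(G)$. In every case we obtain boundedly many generators and relators, each relator having length $O(\log n+\log q)$. Enlarging $C_0$ accounts for the finitely many discarded groups. ∎
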